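# Dimension-Free Rates of Propagation of Chaos for Pairwise Mean-Field Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a mean-field generator that is only known to be stable in a transport distance, the available rate of propagation of chaos is that of an empirical measure: $\mathcal W_p^p\lesssim N^{-p/d}$ in high dimension $d$. We prove that this loss does not occur for pairwise interactions. On bounded state spaces, transport stability gives $\mathcal W_p^p\lesssim\sqrt{kd\log N/N}$ for the $k$-particle marginals. On $\mathbb R^d$ the same bound holds up to a factor determined by the tails. The result covers Lévy-type systems with degenerate diffusion and jumps of infinite variation, as well as binary collisions, and requires no differentiability of the coefficients. The exponent of $N$ is optimal for every $p\in[1,2]$. In particular, the sharp rate in $\mathcal W_2$ is $N^{-1/4}$ up to logarithms, slower than the rate $N^{-1/2}$ of McKean–Vlasov diffusions. The proof rests on a transport–entropy inequality for the mean of the empirical measure under an arbitrary change of probability.

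**Keywords:** Mean-field models; propagation of chaos; transport derivative; relative entropy; Lévy-type dynamics; curse of dimensionality.

## 1. Introduction

Consider $N$ particles $\boldsymbol X_t=(X^1_t,\dots,X^N_t)$ in a metric space $(\Pi,\mathsf d)$, each moving with the generator $\mathcal A(\mu_t)$, where
$$\mu_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}.$$
We always start from independent particles with common law $\bar\rho_0$. The formal limit is the mean-field equation $\partial_t\bar\rho_t=\bar\rho_t\mathcal A(\bar\rho_t)$.

Let $\boldsymbol\rho^{k,N}_t$ be the joint law of $k$ distinct particles chosen uniformly at random. For an exchangeable system this is the usual marginal. *Propagation of chaos*, in the sense of Kac [10], is the convergence of $\boldsymbol\rho^{k,N}_t$ to $\bar\rho_t^{\otimes k}$; see [2, 20] for surveys. We determine its rate, up to logarithms, for pairwise interactions that are stable in a transport distance.

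### 1.1. Transport stability and the sampling error

Lim and Teoh [14] base a general theory of mean-field limits on the inequality
$$\omega_p(x,y;\mathcal A(\mu),\mathcal A(\nu))\le\beta\,\mathsf d(x,y)^p+\alpha\,\mathcal W_p^p(\mu,\nu),\tag{1.1}$$
where $\omega_p$ is the transport derivative recalled in Section 2. They bound the normalized transport cost between the particle law and $\bar\rho_t^{\otimes N}$ by a multiple of $\aleph_N$, the expected cost between $\bar\rho_t$ and an i.i.d. empirical measure. In $\mathbb R^d$ with $d>2p$, this error is generally of order $N^{-p/d}$ [5].

They remove the dimension when the dependence on the law is controlled by averaged Hilbert-valued features, as in McKean's model with averaged drift and noise amplitudes. In collision models, however, it is the generator itself that is averaged:
$$\mathcal A(\mu)=\int_\Pi\mathcal A(\delta_y)\,\mu(dy).\tag{1.2}$$
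We call such generators *pairwise*. The jump kernel of $\mathcal A(\mu_t)$ may then really be at distance $N^{-1/d}$ from that of $\mathcal A(\bar\rho_t)$. This happens, for instance, when a particle jumps towards a randomly chosen partner. An argument that couples these two kernels cannot avoid the dimension. The question is whether the marginals suffer from it too.

### 1.2. Other models and methods

Rates independent of the dimension are known under additional structure. Synchronous coupling gives $N^{-1/2}$ for averaged drifts and amplitudes [20]. The interaction graphs of Graham and Méléard [7] give $k^2/N$ in total variation, but require a bounded total jump rate. Expansions on the space of measures [3, 17] require differentiability of the nonlinear flow. Entropy methods [9, 13] use nondegenerate noise or regularity of the limiting density.

For Boltzmann dynamics, Wasserstein rates were obtained by Fournier and Mischler [6], Norris [18], Cortez and Fontbona [4], and Liu, Xu and Zhang [15]. These estimates concern the empirical measure, whose rate necessarily depends on the dimension. To our knowledge, no dimension-free exponent was known for the class (1.2) under transport stability.

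### 1.3. A law-level approach through changes of measure

We compare $\bar\rho_t$ with the *mean* $\mathbb E\mu_t$. This mean does not solve a closed equation, because a tagged particle is correlated with $\mu_t$. Under (1.2), the correlation enters only through the conditional mean of $\mu_t$ given the position of the tagged particle.

Conditioning on that position, at polynomial accuracy, is a change of probability whose relative entropy is $O(d\log N)$ on average. We therefore estimate $\mathbb E_{\mathbb Q}\mu_t$ for all probability measures $\mathbb Q$ at once, in terms of their entropy. This family of estimates closes, and the dimension enters only through the entropy.

Several ingredients have precedents. Differentiating a transport cost through its potentials goes back to [1] and is developed in [14]. Conditional laws of one particle given others drive Lacker's hierarchy [13]. Controlling a data-dependent choice by its entropy is familiar in statistics [19]. We also use Marton's sequential coupling [16] and a smoothing in the spirit of Krylov [12].

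### 1.4. Main contributions and application

- An abstract transport–entropy inequality for $\mathbb E_{\mathbb Q}\mu_t$, and the resulting estimate for marginals (Theorem 3.1).
- For pairwise jump generators satisfying (1.1) on a compact metric space of dimension $D$, the bound $\boldsymbol{\mathcal W}_p^p\le C\sqrt{kD\log(N\Lambda)/N}$, where $\Lambda$ is the total jump rate. It is uniform in time when $\alpha+\beta<0$ (Theorem 3.5).
- For Lévy-type generators on $\mathbb R^d$ that are pairwise up to finitely many nonlinear features, the rate $\boldsymbol{\mathcal W}_p\le N^{-1/(2p)+o(1)}$ in every dimension, provided all moments are bounded (Theorem 4.1). For $p=2$ the stability assumption is the triplet inequality of [14].
- A fixed model in the plane for which the exponent $1/(2p)$ cannot be improved (Theorem 5.1), and examples showing that the factor $\sqrt D$ and some structural assumption are necessary.

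The estimates are timewise, and we do not know whether the logarithms can be removed.

### 1.5. Organization of the paper

Section 2 recalls the facts we need about transport costs and entropy. Section 3 proves the abstract estimate and applies it to compact metric spaces. Section 4 treats Lévy-type systems. Section 5 proves optimality.

### 1.6. List of symbols and notations

| Symbol | Meaning |
|---|---|
| $\langle\mu,f\rangle$ | Integral of $f$ against $\mu$ |
| $\mathcal C$, $\mathcal W_p^p$ | Optimal costs for $c$ and for $\mathsf d^p$ |
| $\boldsymbol{\mathcal C}$, $\boldsymbol{\mathcal W}_p^p$ | The same on $\Pi^k$, with the cost averaged over the $k$ coordinates |
| $\mathcal F$ | The $1$-Lipschitz functions from $\Pi$ to $[-1,1]$ |
| $H(\mathbb Q)$ | Relative entropy of $\mathbb Q$ with respect to $\mathbb P$ |
| $\langle M\rangle$ | Predictable quadratic variation of $M$ |
| $\zeta_\beta(t)$ | $\int_0^te^{\beta s}\,ds$ |

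## 2. Preliminaries

Throughout, $(\Pi,\mathsf d)$ is a Polish space, and the particles are càdlàg adapted processes on a filtered probability space $(\Omega,\mathbb P)$.

### 2.1. Optimal transport and the transport derivative

Let $c:\Pi^2\to[0,1]$ be $1$-Lipschitz in each variable. By Kantorovich duality [22, Theorem 5.10],
$$\mathcal C(\rho,\sigma)=\max\{\langle\rho,\phi\rangle+\langle\sigma,\psi\rangle:\ \phi,\psi\in\mathcal F,\ \phi(x)+\psi(y)\le c(x,y)\}.\tag{2.1}$$
The restriction to $\mathcal F$ is obtained by taking $c$-transforms and adding constants. We call a maximizer an *optimal pair*. It satisfies $\phi(x)+\psi(y)=c(x,y)$ almost surely under any optimal coupling.

The *transport derivative* of two Feller generators is
$$\omega_p(x,y;\mathcal A,\mathcal B)=\limsup_{h\searrow0}\frac{\mathcal W_p^p(\delta_xe^{h\mathcal A},\delta_ye^{h\mathcal B})-\mathsf d(x,y)^p}{h}.$$
We use one result from [14, Section 3.4], and only for compact $\Pi$. If $\omega_p(x,y;\mathcal A,\mathcal B)\le\gamma+\beta\,\mathsf d(x,y)^p$ for all $x,y$, with $\gamma,\beta\ge0$, then
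$$\mathcal W_p^p(\delta_xe^{h\mathcal A},\delta_ye^{h\mathcal B})\le e^{\beta h}\mathsf d(x,y)^p+\gamma\,\zeta_\beta(h).\tag{2.2}$$

### 2.2. Relative entropy

Write $H(\mathbb Q)=\mathbb E_{\mathbb Q}\log(d\mathbb Q/d\mathbb P)$. If $\mathbb Q$ is carried by an event $\Omega_0$ on which a random variable $Z$ is bounded, Jensen's inequality gives
$$\mathbb E_{\mathbb Q}Z\le H(\mathbb Q)+\log\mathbb E_{\mathbb P}[e^Z\mathbf 1_{\Omega_0}].\tag{2.3}$$

Let $(Z_t)$ be a local martingale starting at $0$, with jumps bounded by $4$ and continuous bracket. Since $e^u-1-u\le4u^2$ for $u\le4$, Itô's formula shows that $\exp(Z-4\langle Z\rangle)$ is a supermartingale. Consequently, if $Z_t$ is bounded and $\langle Z\rangle_t\le V$ on $\Omega_0$, then
$$\mathbb E_{\mathbb Q}Z_t\le H(\mathbb Q)+4V.\tag{2.4}$$

**Lemma 2.1** (Cost of conditioning). *Suppose $H(\mathbb Q)<\infty$. Let $J$ be a random variable with at most $L$ values, defined on an extension of $(\Omega,\mathbb Q)$. Let $p_j>0$ be the probability of $\{J=j\}$, and let $\mathbb Q_j$ be the conditional law on $\Omega$ given this event. Then*
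$$\sum_jp_jH(\mathbb Q_j)\le H(\mathbb Q)+\log L.$$

*Proof.* Since $\sum_jp_j\mathbb Q_j=\mathbb Q$, we have $d\mathbb Q_j/d\mathbb P\le p_j^{-1}\,d\mathbb Q/d\mathbb P$. Take logarithms, integrate against $p_j\mathbb Q_j$, sum over $j$, and use $\sum_jp_j\log(1/p_j)\le\log L$. ∎

## 3. Propagation of chaos in the abstract mean-field model

This section isolates the properties used in the proof and derives the main estimate from them. They are verified for two classes of generators in Sections 3.4 and 4.

### 3.1. Assumptions and main result

Fix $T>0$, $N\ge2$, an error level $\varepsilon\ge0$, and a cost $c$ as in Section 2.1 with $c(x,x)\le\varepsilon$.

To treat unbounded state spaces, we fix a closed set $\Pi_0\subset\Pi$ and put
$$\Omega_0=\{X^i_t\in\Pi_0\text{ for all }i\le N,\ t\le T\},\qquad\mathcal Q=\{\mathbb Q:\ \mathbb Q(\Omega_0)=1,\ H(\mathbb Q)<\infty\}.$$
To treat unbounded generators, we fix a smoothing Markov operator $S$ such that $S\mathcal F\subset\mathcal F$ and $\int\mathsf d(x,y)\,S(x,dy)\le\varepsilon$. Then
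$$|\mathcal C(\rho S,\sigma S)-\mathcal C(\rho,\sigma)|\le2\varepsilon.\tag{3.1}$$
On a first reading one may take $\Pi_0=\Pi$ and $S=I$.

The first hypothesis describes the two evolutions.

**Hypothesis (M)** (Dynamics). We have $\boldsymbol X_0\sim\bar\rho_0^{\otimes N}$, and there is $\Gamma\ge0$ such that the following hold for $f\in S\mathcal F$.

1. The function $\mathcal A(\mu)f(x)$ is measurable and bounded on $\Pi_0\times\mathcal P(\Pi_0)$. The functions $t\mapsto\langle\bar\rho_t,\mathcal A(\bar\rho_t)f\rangle$ and, on $\Omega_0$, $t\mapsto\langle\mu_t,\mathcal A(\mu_t)f\rangle$ are bounded and right-continuous. All of this is uniform in $f$.
2. We have $\langle\bar\rho_t-\bar\rho_0,f\rangle=\int_0^t\langle\bar\rho_s,\mathcal A(\bar\rho_s)f\rangle\,ds$.
3. The process
$$M^f_t=\langle\mu_t-\mu_0,f\rangle-\int_0^t\langle\mu_s,\mathcal A(\mu_s)f\rangle\,ds\tag{3.2}$$
is a local martingale with jumps bounded by $4/N$. Its bracket is absolutely continuous, with density at most $\Gamma/N$ on $\Omega_0$.

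The second is an integrated dual form of (1.1).

**Hypothesis (A)** (Transport stability). There are $\alpha\ge0$ and $\beta\in\mathbb R$ with the following property. Let $s\le T$, let $(X,\nu)$ be a random element of $\Pi_0\times\mathcal P(\Pi_0)$, and let $\rho$ be the law of $X$. Every optimal pair $(\phi,\psi)$ for $(\rho S,\bar\rho_sS)$ satisfies
$$\mathbb E[\mathcal A(\nu)S\phi(X)]+\langle\bar\rho_s,\mathcal A(\bar\rho_s)S\psi\rangle\le\beta\,\mathcal C(\rho S,\bar\rho_sS)+\alpha\,\mathbb E\,\mathcal C(\nu,\bar\rho_s)+\varepsilon.$$

The third says that the generator is almost affine in the law on each of finitely many cells.

**Hypothesis (P)** (Piecewise affine dependence). There is $L\ge2$ such that $\Pi_0$ can be partitioned into at most $L$ Borel sets of diameter at most $\varepsilon$. Moreover, $\Pi_0\times\mathcal P(\Pi_0)$ can be partitioned into at most $L$ Borel *cells* such that
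$$\mathbb E[\mathcal A(\nu)f(X)]\le\mathbb E[\mathcal A(\mathbb E\nu)f(X)]+\varepsilon$$
whenever $f\in S\mathcal F$ and the random pair $(X,\nu)$ takes its values in a single cell.

For a pairwise generator, a cell only needs to locate the point $x$. This is why $\log L$ will be small.

**Theorem 3.1** (Transport–entropy estimate). *Assume (M), (A) and (P). There is a constant $C$, depending only on $\alpha,\beta,\Gamma,T$, such that the following hold for $t\le T$.*

*(i) For every $\mathbb Q\in\mathcal Q$,*
$$\mathcal C(\mathbb E_{\mathbb Q}\mu_t,\bar\rho_t)\le C\Big(\sqrt{\frac{H(\mathbb Q)+\log L}{N}}+\varepsilon\Big).$$

*(ii) For every $1\le k\le N$,*
$$\boldsymbol{\mathcal C}(\boldsymbol\rho^{k,N}_t,\bar\rho_t^{\otimes k})\le C\Big(\sqrt{\frac{k\log L}{N}}+\varepsilon+\mathbb P(\Omega_0^c)\Big).$$

*If $\alpha+\beta<0$, then $C$ can be chosen independent of $T$.*

**Strategy of proof.** Call a pair of continuous functions $u,v:[0,T]\to[0,\infty)$ *admissible* if
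$$\mathcal C(\mathbb E_{\mathbb Q}\mu_t,\bar\rho_t)\le u(t)+v(t)H(\mathbb Q)\qquad\text{for all }t\le T,\ \mathbb Q\in\mathcal Q.$$
The pair $(1,0)$ is admissible because $c\le1$. We first show that an admissible pair controls all marginals. We then show that the dynamics turns an admissible pair into a new one, and we iterate.

### 3.2. Preliminaries: tensorization and the basic inequality

**Lemma 3.2** (Tensorization). *If $(u,v)$ is admissible, then for all $\mathbb Q\in\mathcal Q$ and $k\ge1$,*
$$\boldsymbol{\mathcal C}(\mathbb E_{\mathbb Q}\mu_t^{\otimes k},\bar\rho_t^{\otimes k})\le u(t)+v(t)\big[H(\mathbb Q)+(k-1)\log L\big]+2\varepsilon.$$

*Proof.* Extend $(\Omega,\mathbb Q)$ by variables $\xi_1,\dots,\xi_k$ that are conditionally independent with law $\mu_t$. Choose a point in each set of the partition of $\Pi_0$, and let $\hat\xi_i$ be the point representing $\xi_i$.

Fix $i$ and apply Lemma 2.1 to $J=(\hat\xi_1,\dots,\hat\xi_{i-1})$. Given $J=j$, the law of $\xi_i$ is $\mathbb E_{\mathbb Q_j}\mu_t$, and $\mathbb Q_j\in\mathcal Q$. Hence
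$$\mathbb E\,\mathcal C\big(\mathrm{law}(\hat\xi_i\mid J),\bar\rho_t\big)\le u(t)+v(t)\big[H(\mathbb Q)+(i-1)\log L\big]+\varepsilon.$$

Now construct pairs $(\hat\xi_i,Y_i)$ successively. Given the earlier pairs, draw the $i$-th from an optimal coupling of $\mathrm{law}(\hat\xi_i\mid J)$ and $\bar\rho_t$. The vector $(\hat\xi_i)$ has its original law, and $(Y_i)$ has law $\bar\rho_t^{\otimes k}$. Average the preceding bound over $i$. Replacing $\hat\xi_i$ by $\xi_i$ costs a further $\varepsilon$. ∎

Put
$$\mathcal Vg(t)=\alpha\int_0^te^{\beta(t-s)}g(s)\,ds,\qquad B=\max(1,e^{\beta T}),\qquad C_0=5B+(4\Gamma+2)\zeta_\beta(T).$$

**Proposition 3.3.** *Let $0<\lambda\le1$. If $(u,v)$ is admissible, then so is*
$$\tilde u=C_0(\lambda+\varepsilon)+\mathcal V(u+v\log L),\qquad\tilde v=\frac{C_0}{\lambda N}+\mathcal Vv.$$

*Proof.* Fix $\mathbb Q\in\mathcal Q$ and $t\le T$. Write
$$H=H(\mathbb Q),\qquad\rho_s=\mathbb E_{\mathbb Q}\mu_s,\qquad w(s)=\mathcal C(\rho_sS,\bar\rho_sS).$$

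*Step 1: discretization.* Let $s_j=jh$ be a uniform grid of $[0,t]$, and put $e_j=e^{\beta(t-s_j)}$. Since $0\le w\le1$ and $e_j-e_{j-1}=-\beta he_{j-1}+O(h^2)$,
$$w(t)-e^{\beta t}w(0)=\sum_{j\ge1}e_{j-1}\big[w(s_j)-w(s_{j-1})-\beta h\,w(s_j)\big]+O(h).\tag{3.3}$$
Choose an optimal pair $(\phi_j,\psi_j)$ for $(\rho_{s_j}S,\bar\rho_{s_j}S)$, and put $f_j=S\phi_j$. These functions depend on $\mathbb Q$, but they are deterministic. Define
$$G_j(s)=\mathbb E_{\mathbb Q}\langle\mu_s,\mathcal A(\mu_s)f_j\rangle+\langle\bar\rho_s,\mathcal A(\bar\rho_s)S\psi_j\rangle,\qquad\Delta_j=M^{f_j}_{s_j}-M^{f_j}_{s_{j-1}}.$$
The pair $(\phi_j,\psi_j)$ is also a competitor in (2.1) at time $s_{j-1}$. By (M),
$$w(s_j)-w(s_{j-1})\le\int_{s_{j-1}}^{s_j}G_j(s)\,ds+\mathbb E_{\mathbb Q}\Delta_j.\tag{3.4}$$
By uniform right-continuity and dominated convergence, replacing each integral by $hG_j(s_j)$ produces a total error that tends to zero with $h$.

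*Step 2: the generator term.* Fix $s=s_j$. Extend $(\Omega,\mathbb Q)$ by an independent uniform index $I$, and put $X=X^I_s$. Then $X$ has law $\rho_s$. Let $J$ be the cell containing $(X,\mu_s)$. With the notation of Lemma 2.1, put
$$\nu_l=\mathbb E[\mu_s\mid J=l]=\mathbb E_{\mathbb Q_l}\mu_s.$$
Applying (P) conditionally on $J$ gives
$$\mathbb E_{\mathbb Q}\langle\mu_s,\mathcal A(\mu_s)f_j\rangle=\mathbb E[\mathcal A(\mu_s)f_j(X)]\le\mathbb E[\mathcal A(\nu_J)f_j(X)]+\varepsilon.$$
We apply (A) to $(X,\nu_J)$, admissibility to each $\mathbb Q_l\in\mathcal Q$, and then Lemma 2.1. This yields
$$\begin{aligned}G_j(s)-\beta w(s)&\le\alpha\sum_lp_l\,\mathcal C(\mathbb E_{\mathbb Q_l}\mu_s,\bar\rho_s)+2\varepsilon\\&\le\alpha\big[u(s)+v(s)(H+\log L)\big]+2\varepsilon.\end{aligned}\tag{3.5}$$

*Step 3: the martingale term.* Because the $f_j$ are deterministic, $\lambda NB^{-1}\sum_je_{j-1}\Delta_j$ is the terminal value of a $\mathbb P$-local martingale. Its jumps are bounded by $4$. On $\Omega_0$, its bracket is at most $\lambda^2N\Gamma B^{-1}\sum_jhe_{j-1}$. By (2.4),
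$$\mathbb E_{\mathbb Q}\sum_je_{j-1}\Delta_j\le\frac{BH}{\lambda N}+4\lambda\Gamma\sum_jhe_{j-1}.\tag{3.6}$$

*Step 4: the initial term.* Let $(\phi,\psi)$ be optimal for $(\rho_0,\bar\rho_0)$. Since $\phi(x)+\psi(x)\le c(x,x)\le\varepsilon$, inequality (2.3) and Hoeffding's lemma give
$$\mathcal C(\rho_0,\bar\rho_0)\le\varepsilon+\mathbb E_{\mathbb Q}\langle\mu_0-\bar\rho_0,\phi\rangle\le\varepsilon+\frac{H}{\lambda N}+\frac\lambda2.$$

Insert (3.4)–(3.6) into (3.3), let $h\to0$, and use (3.1) at times $0$ and $t$. We obtain
$$\mathcal C(\rho_t,\bar\rho_t)\le C_0\Big(\lambda+\varepsilon+\frac H{\lambda N}\Big)+\mathcal V\big[u+v(H+\log L)\big](t),$$
which is the claim. ∎

### 3.3. Proof of Theorem 3.1

The series $g=\sum_{n\ge0}\mathcal V^n1$ converges and solves $g=1+\mathcal Vg$. Hence
$$g(t)=1+\alpha\zeta_{\alpha+\beta}(t)\le C_1:=1+\alpha\zeta_{\alpha+\beta}(T).$$
Iterate Proposition 3.3 from $(u_0,v_0)=(1,0)$. The resulting admissible pairs satisfy
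$$v_n\le\frac{C_0C_1}{\lambda N},\qquad u_n\le\mathcal V^n1+C_0C_1(\lambda+\varepsilon)+C_0C_1^2\,\frac{\log L}{\lambda N}.$$
Since $\mathcal V^n1\to0$, for every $\lambda\in(0,1]$ and $\mathbb Q\in\mathcal Q$ we have
$$\mathcal C(\mathbb E_{\mathbb Q}\mu_t,\bar\rho_t)\le C_0C_1^2\Big(\lambda+\varepsilon+\frac{H(\mathbb Q)+\log L}{\lambda N}\Big).\tag{3.7}$$
The constants $C_0$ and $C_1$ are bounded in $T$ when $\alpha+\beta<0$.

For (i), take $\lambda^2=(H(\mathbb Q)+\log L)/N$. If this exceeds $1$, the claim follows from $c\le1$.

For (ii), we may likewise assume that $k\log L\le N$ and $\mathbb P(\Omega_0)\ge1/2$. Take $\mathbb Q=\mathbb P(\cdot\mid\Omega_0)$, so that $H(\mathbb Q)\le\log2$, and $\lambda^2=k\log L/N$. By (3.7) and Lemma 3.2,
$$\boldsymbol{\mathcal C}(\mathbb E_{\mathbb Q}\mu_t^{\otimes k},\bar\rho_t^{\otimes k})\le C(\lambda+\varepsilon).$$
Replacing $\mathbb Q$ by $\mathbb P$ changes the left side by at most $\mathbb P(\Omega_0^c)$.

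Finally, $\mathbb E\mu_t^{\otimes k}$ is the law of $k$ particles drawn with replacement. Draws with and without replacement can be coupled so that the $i$-th draws differ with probability at most $(i-1)/N$. Passing to $\boldsymbol\rho^{k,N}_t$ therefore costs at most $k/N\le C\lambda$. ∎

**Remark 3.4.** Two variants require only a change in Step 2.

(a) In [14], each particle sees the empirical measure of the other $N-1$ particles. Use that measure to define $J$ and $\nu_l$. Then $\nu_l$ is within $1/N$ of $\mathbb E_{\mathbb Q_l}\mu_s$ in total variation, which adds $\alpha/N$ to (3.5).

(b) For interactions with $m$ partners, the generator is a function on $\mathcal P(\Pi^m)$ evaluated at $\mu^{\otimes m}$. If (A) and (P) hold on $\mathcal P(\Pi_0^m)$, apply Lemma 3.2 with $k=m$ in (3.5). The theorem then holds with $m\log L$ in place of $\log L$.

### 3.4. Pairwise jump generators on compact metric spaces

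Let $\Pi$ be compact, with diameter at most $1$. Assume that for some $D\ge1$ and every $r\in(0,1/2]$ it can be partitioned into at most $r^{-D}$ Borel sets of diameter at most $r$. Consider
$$\mathcal A(\mu)f(x)=\iint[f(z)-f(x)]\,\kappa(x,y,dz)\,\mu(dy),$$
where $\kappa$ is a weakly continuous kernel satisfying, for some $\Lambda\ge1$,
$$\kappa(x,y,\Pi)\le\Lambda,\qquad\int\mathsf d(x,z)^2\,\kappa(x,y,dz)\le\Gamma.$$
In the particle system, each coordinate jumps according to $\mathcal A(\mu_t)$.

**Theorem 3.5.** *Assume (1.1) with $p\ge1$, $\alpha\ge0$ and $\beta\in\mathbb R$. Then, for $1\le k\le N$ and $t\le T$,*
$$\boldsymbol{\mathcal W}_p^p(\boldsymbol\rho^{k,N}_t,\bar\rho_t^{\otimes k})\le C\sqrt{\frac{kD\log(N\Lambda)}{N}}.$$
*Moreover, for every $1$-Lipschitz $f$ and $r>0$,*
$$\mathbb P\big(\langle\mu_t-\bar\rho_t,f\rangle\ge r\big)\le(N\Lambda)^{2D}e^{-Nr^{2p}/C}.$$
*The constant depends only on $p,\alpha,\beta,\Gamma,T$, and not on $T$ if $\alpha+\beta<0$.*

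The total rate may thus grow like any power of $N$, which allows approximations of drifts and diffusions.

*Proof.* Take $c=\mathsf d^p/p$, $S=I$ and $\Pi_0=\Pi$. Write $\mathcal A_y=\mathcal A(\delta_y)$. For $f\in\mathcal F$,
$$\|e^{h\mathcal A_y}f-f-h\mathcal A_yf\|_\infty\le2\Lambda^2h^2.$$
Suppose $\mathsf d(x,\tilde x)$ and $\mathsf d(y,\tilde y)$ are at most $\eta\le1$. Apply (2.2), with $\max(\beta,0)$ in place of $\beta$, at $h=\sqrt\eta/\Lambda$. This gives
$$|\mathcal A_yf(x)-\mathcal A_{\tilde y}f(\tilde x)|\le4\Lambda^2h+C\eta/h\le C\Lambda\sqrt\eta.\tag{3.8}$$
This proves the first part of (M). The other parts follow from the definition of the dynamics.

Partition $\Pi$ into sets $A$ of diameter at most $\eta=(N\Lambda)^{-2}$, and take the cells $A\times\mathcal P(\Pi)$. Since $\mathcal A(\mu)$ is affine in $\mu$, (3.8) gives (P) with $L=(N\Lambda)^{2D}$ and $\varepsilon=C/N$.

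For (A), let $(\phi,\psi)$ be an optimal pair and suppose $\phi(x)+\psi(y)=c(x,y)$. Differentiating the inequality
$$e^{h\mathcal A(\nu)}\phi(x)+e^{h\mathcal A(\bar\rho_s)}\psi(y)\le\mathcal C\big(\delta_xe^{h\mathcal A(\nu)},\delta_ye^{h\mathcal A(\bar\rho_s)}\big)$$
at $h=0$ and using (1.1), we find
$$\mathcal A(\nu)\phi(x)+\mathcal A(\bar\rho_s)\psi(y)\le\beta c(x,y)+\alpha\,\mathcal C(\nu,\bar\rho_s).$$
Glue $(X,\nu)$ to an optimal coupling $(X,Y)$ of $\rho$ and $\bar\rho_s$, and take expectations. This proves (A).

The first estimate is now Theorem 3.1(ii). For the second, let $E$ be the event in question. If $\mathbb P(E)>0$, take $\mathbb Q=\mathbb P(\cdot\mid E)$. Then $H(\mathbb Q)=-\log\mathbb P(E)$ and $r\le\mathcal W_p(\mathbb E_{\mathbb Q}\mu_t,\bar\rho_t)$, so Theorem 3.1(i) gives the bound. ∎

## 4. Lévy-type mean-field systems and propagation of chaos

### 4.1. Overview

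We now let $\Pi=\mathbb R^d$ and allow drift, diffusion and infinitely many jumps. Generators of this kind with Wasserstein-Lipschitz triplets were introduced by Kolokoltsov [11], and they are the main application in [14]. We state the result and give examples, and then verify the hypotheses of Section 3 for a truncated cost.

### 4.2. Lévy triplets and assumptions

Let $\mathfrak t=(b,a,\Theta)$ be a Lévy triplet with
$$|\mathfrak t|^2:=|b|^2+\operatorname{tr}a+\int|z|^2\,\Theta(dz)<\infty.$$
It acts on a test function by
$$\mathfrak t[g]=b\cdot\nabla g(0)+\tfrac12\operatorname{tr}[aD^2g(0)]+\int\big[g(z)-g(0)-z\cdot\nabla g(0)\big]\,\Theta(dz).$$
A field of triplets defines the generator $\mathcal A(\mu)f(x)=\mathfrak t(x,\mu)[f(x+\cdot)]$.

We use three distances.

- The Bures–Wasserstein distance $\mathcal W_{\mathcal S}(a,\tilde a)$ is the $\mathcal W_2$ distance between the centered Gaussian laws with these covariances.
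- The Lévy–Wasserstein cost $\mathcal W_{\Lambda,p}^p(\Theta,\tilde\Theta)$ is the infimum of $\int|z-\tilde z|^p\,d\pi$ over measures $\pi$ whose marginals agree with $\Theta,\tilde\Theta$ away from the origin [8].
- The weak distance between triplets is $\sup\{|\mathfrak t[g]-\tilde{\mathfrak t}[g]|:\|g\|_{C_b^3}\le1\}$, where derivatives are measured in operator norm.

Fix $K\ge1$ and $p\in[1,2]$.

**Hypothesis ($\Lambda_p$).** For $x,\tilde x\in\mathbb R^d$ and $\mu,\nu\in\mathcal P_2(\mathbb R^d)$, write $\mathfrak t(x,\mu)=(b,a,\Theta)$ and $\mathfrak t(\tilde x,\nu)=(\tilde b,\tilde a,\tilde\Theta)$. If $p=2$, assume
$$2(x-\tilde x)\cdot(b-\tilde b)+\mathcal W_{\mathcal S}^2(a,\tilde a)+\mathcal W_{\Lambda,2}^2(\Theta,\tilde\Theta)\le K\big(|x-\tilde x|^2+\mathcal W_2^2(\mu,\nu)\big).$$
If $p<2$, assume
$$|b-\tilde b|+\mathcal W_{\Lambda,p}(\Theta,\tilde\Theta)\le K\big(|x-\tilde x|+\mathcal W_p(\mu,\nu)\big),\qquad\mathcal W_{\mathcal S}(a,\tilde a)\le K|x-\tilde x|.$$

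For $p=2$ this is condition (iii) of Hypothesis ($\Lambda$) in [14], up to normalization.

**Hypothesis (S)** (Pairwise structure). For some $n\ge0$,
$$\mathfrak t(x,\mu)=\int\mathfrak s\big(x,y,\chi(x,\mu)\big)\,\mu(dy),\qquad\chi(x,\mu)=\int\chi(x,y)\,\mu(dy)\in\mathbb R^n.$$
Each of the maps $F=\chi$ and $F=\mathfrak s$ satisfies
$$|F(w)|\le K(1+|w|),\qquad\operatorname{dist}\big(F(w),F(\tilde w)\big)\le K(1+|w|+|\tilde w|)^K|w-\tilde w|^{1/K}.$$
The distance is Euclidean for $\chi$, and it is the weak distance for the triplet-valued map $\mathfrak s$.

The case $n=0$ is (1.2). For $n>0$, the interaction may also depend nonlinearly on $n$ averages of the population.

A *weak solution* is a curve $\bar\rho\in C([0,T];\mathcal P_2(\mathbb R^d))$ that solves the mean-field equation against $C_b^3$. A *particle system* is a process with $\boldsymbol X_0\sim\bar\rho_0^{\otimes N}$ for which (3.2) is a local martingale for every $f\in C_b^3$, with absolutely continuous bracket and
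$$|M^f_t-M^f_{t-}|\le\frac{4\|f\|_\infty}N,\qquad\frac{d\langle M^f\rangle_t}{dt}\le\frac{2\|\nabla f\|_\infty^2}{N}\int|\mathfrak t(x,\mu_t)|^2\,\mu_t(dx).\tag{4.1}$$

This includes every solution of the martingale problem in which each coordinate carries the generator $\mathcal A(\mu_t)$. It also includes Kac-type systems, in which two particles jump together and contribute two increments to $M^f$. We assume neither uniqueness nor a generation property.

### 4.3. Quantitative propagation of chaos

Put $X^i_*=\sup_{t\le T}|X^i_t|$ and
$$\tau(R)=\max_i\mathbb E\big[(X^i_*)^p\,\mathbf 1_{\{X^i_*>R\}}\big]+\sup_{t\le T}\int_{|y|>R}|y|^p\,\bar\rho_t(dy).$$

**Theorem 4.1.** *Assume ($\Lambda_p$) and (S). There is a constant $C$, depending only on $p,K,T$, such that every weak solution and every particle system satisfy*
$$\sup_{t\le T}\boldsymbol{\mathcal W}_p^p(\boldsymbol\rho^{k,N}_t,\bar\rho_t^{\otimes k})\le CR^p\sqrt{\frac{k(d+n)\log(NR)}{N}}+CN\tau(R)$$
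*for all $N\ge2$, $1\le k\le N$ and $R\ge1$.*

**Corollary 4.2.** *In the setting of Theorem 4.1,*
$$\sup_{t\le T}\boldsymbol{\mathcal W}_p(\boldsymbol\rho^{k,N}_t,\bar\rho_t^{\otimes k})\le CR_N\Big(\frac{k(d+n)\log N}{N}\Big)^{1/(2p)}$$
*in each of the following cases. The bounds on $X^i_*$ and $\bar\rho_t$ are assumed uniform in $i,N,t$, and $C$ may depend on them.*

1. *$R_N=1$, if they are supported in a fixed ball.*
2. *$R_N=\log N$, if they have a bounded exponential moment.*
3. *$R_N=N^{3/(2q)}$, if they have a bounded moment of order $q>p$.*

*Proof.* Take $R$ to be a sufficiently large multiple of $R_N$. In each case $N\tau(R)\le CR^pN^{-1/2}$. ∎

For $p=2$, $d>4$ and bounded moments of all orders, the marginal estimate $N^{-2/d}$ that follows from [14] thus improves to $N^{-1/2+o(1)}$.

**Example 4.3** (Jumps triggered by a partner). Let $\vartheta$ be a $\sigma$-finite measure. Suppose that a particle at $x$ makes compensated jumps $\eta(x,y,z)$ at rate $\mu(dy)\vartheta(dz)$. Let its drift be $\int b(x,y)\,\mu(dy)$ and its covariance be $\int\sigma\sigma^\top(x,y)\,\mu(dy)$.

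Assume that $b$, $\sigma$ and the map $(x,y)\mapsto\eta(x,y,\cdot)\in L^2(\vartheta)$ are Lipschitz. Then (S) holds with $n=0$. Coupling the partners optimally and using the same noise gives ($\Lambda_2$). The rate in $\boldsymbol{\mathcal W}_2$ is therefore $N^{-1/4}$ in every dimension, up to the factors in Corollary 4.2.

**Example 4.4** (Collision models without angular cutoff). Let the state be $(x,v)\in\mathbb R^3\times\mathbb R^3$, with free transport. Elastic collisions with deflection angle $\theta$ and uniform azimuth occur at rate $\Phi(x-x_*,v-v_*)\,\gamma(d\theta)$, where $\int\theta\,\gamma(d\theta)<\infty$. Take either $\Phi\equiv1$, or $\Phi\ge0$ even, Lipschitz and compactly supported.

Tanaka's rotation of the azimuth [21] couples the jumps for relative velocities $u,\tilde u$ to within $C\theta|u-\tilde u|$. Any excess rate can be transported to the origin, at cost $C|\Phi-\tilde\Phi|\min(|u|,|\tilde u|)$. Hence ($\Lambda_1$) and (S) hold. With bounded moments of all orders, both the Nanbu and the Kac systems have marginal rate $N^{-1/2+o(1)}$ in $\boldsymbol{\mathcal W}_1$.

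For comparison, the empirical rate in this phase space is $N^{-1/6}$. For homogeneous Maxwell molecules, [6] and [4] give essentially $N^{-1/4}$ and $N^{-1/6}$, respectively. Those two bounds hold in the stronger distance $\mathcal W_2$, and the second is uniform in time.

### 4.4. Proof of Theorem 4.1

Constants below depend only on $p,K,T$. Set
$$\delta=1/N,\qquad g(z)=(\delta^2+|z|^2)^{p/2}.$$
We first show that stability survives a small displacement of the points at which the triplets are frozen.

**Lemma 4.5.** *Let $Z,\tilde Z$ be Lévy processes with triplets $\mathfrak t(x,\mu)$ and $\mathfrak t(\tilde x,\nu)$, and let $\Delta b$ be the difference of their drifts. If $|z-(x-\tilde x)|\le2\delta$ and $0<h\le1$, then*
$$\inf\mathbb E\,g(z+Z_h-\tilde Z_h)\le g(z)+Ch\big[g(z)+\mathcal W_p^p(\mu,\nu)+\delta|\Delta b|+h|\Delta b|^2\big],$$
*where the infimum is over all couplings.*

*Proof.* Put $r=g(z)^{1/p}$, so that $|x-\tilde x|^2\le5r^2$. Couple the Gaussian parts optimally, and couple the jumps through a Lévy coupling $\pi$. Then
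$$Z_h-\tilde Z_h=h\Delta b+G+J,$$
where $G,J$ are independent and centered, and $\mathbb E|G|^2=h\mathcal W_{\mathcal S}^2$. Let $I_p$ be the $p$-th power cost of $\pi$.

For $p=2$, the expectation equals
$$g(z)+h\big(2z\cdot\Delta b+\mathcal W_{\mathcal S}^2+I_2\big)+h^2|\Delta b|^2.$$
Use $2z\cdot\Delta b\le2(x-\tilde x)\cdot\Delta b+4\delta|\Delta b|$, optimize over $\pi$, and apply ($\Lambda_2$).

For $p<2$, the Burkholder–Davis–Gundy inequality and subadditivity of $s\mapsto s^{p/2}$ give $\mathbb E|J|^p\le ChI_p$. In any Hilbert space, for $u\ne0$,
$$|u+w|^p\le|u|^p+p|u|^{p-2}u\cdot w+6|w|^p.$$
Indeed, this follows from concavity of $s\mapsto s^{p/2}$ if $|w|\le|u|$, and from the triangle inequality otherwise. Since $g(z)=|(z,\delta)|^p$ and $J$ is centered, adding $J$ increases the expectation by at most $ChI_p$.

For the remaining terms we use Jensen's inequality and $\mathcal W_{\mathcal S}^2\le5K^2r^2$:
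$$\mathbb E\,g(z+h\Delta b+G)\le\big[(r+h|\Delta b|)^2+5K^2hr^2\big]^{p/2}\le(1+Ch)\big(r^p+h|\Delta b|^p\big).$$
By ($\Lambda_p$), both $|\Delta b|^p$ and $\inf_\pi I_p$ are at most $C(r^p+\mathcal W_p^p(\mu,\nu))$. ∎

*Proof of Theorem 4.1.* Let $\Pi_0$ be the closed ball of radius $R$ about the origin, and put
$$\mathsf d(x,y)=\frac{|x-y|}R,\qquad c(x,y)=\min\Big\{1,\frac{g(x-y)}{(4R)^p}\Big\}.$$
The cost $c$ is $1$-Lipschitz for $\mathsf d$ in each variable, and $c(x,x)\le1/N$. Wasserstein distances continue to refer to the Euclidean norm. We have
$$|x-y|^p\le(4R)^pc(x,y)+2^p\big(|x|^p\mathbf 1_{\{|x|>R\}}+|y|^p\mathbf 1_{\{|y|>R\}}\big).\tag{4.2}$$
In particular, the theorem is trivial for $d>N$. Assume $d\le N$.

Let $U$ be $\delta/\sqrt d$ times a vector of $d$ independent variables with a fixed smooth density supported in $[-1,1]$. Define $S\phi(x)=\mathbb E\phi(x+U)$. Then $|U|\le\delta$, $S\mathcal F\subset\mathcal F$, and
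$$\|f\|_{C_b^3}\le C(d/\delta)^3\le CN^6,\qquad f\in S\mathcal F.\tag{4.3}$$
We verify the hypotheses of Section 3 with
$$\alpha,\beta,\Gamma\le C,\qquad\varepsilon=C\big(N^{-1}+R^{-p}\tau(R)\big),\qquad\log L\le C(d+n)\log(NR).\tag{4.4}$$

*Step 1: Hypothesis (M).* Taylor's formula gives
$$|\mathfrak s[\varphi]|\le C(1+|\mathfrak s|^2)\|\varphi\|_{C_b^2}.\tag{4.5}$$
By (S), (4.3) and (4.5), the functions $(x,y,q)\mapsto\mathfrak s(x,y,q)[f(x+\cdot)]$, for $f\in S\mathcal F$, are locally equicontinuous and have a common quadratic bound. Therefore the functions $\mu\mapsto\langle\mu,\mathcal A(\mu)f\rangle$ are equicontinuous on $(\mathcal P_2,\mathcal W_2)$. This gives the first part of (M), and the second holds by definition.

On $\Omega_0$ we have $|\mathfrak t(X^i_t,\mu_t)|\le CR$, while $\|\nabla f\|_\infty\le1/R$. The third part follows from (4.1).

*Step 2: Hypothesis (P).* On $\Pi_0\times\mathcal P(\Pi_0)$ we have $|\chi(x,\mu)|\le3KR$. Let $\eta\le1/N$. Partition $\Pi_0$, and the ball of radius $3KR$ in $\mathbb R^n$, into Borel sets $A$ and $A'$ of Euclidean diameter at most $\eta$. Choose points $x_A\in A$ and $q_{A'}\in A'$. The cells are
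$$\{(x,\mu):\ x\in A,\ \chi(x_A,\mu)\in A'\}.$$
By the usual volume bound, at most $(CR/\eta)^{d+n}$ cells are needed.

Suppose $x\in A$, $\mu\in\mathcal P(\Pi_0)$ and $|\chi(x_A,\mu)-q_{A'}|\le\eta$. Then (S), (4.3) and (4.5) give
$$\Big|\mathcal A(\mu)f(x)-\int\mathfrak s(x_A,y,q_{A'})[f(x_A+\cdot)]\,\mu(dy)\Big|\le CN^6R^C\eta^{1/K^2}.\tag{4.6}$$
The condition on $\mu$ is preserved by averaging. If $(X,\nu)$ takes its values in one cell, (4.6) therefore applies to both $(X,\nu)$ and $(X,\mathbb E\nu)$. The integral in (4.6) is affine in $\mu$ and does not depend on $x$. Taking $\eta=(NR)^{-C'}$ with $C'$ large proves (P).

*Step 3: Hypothesis (A).* Let $(X,\nu)$ and $(\phi,\psi)$ be as in (A). Take $U$ independent of $(X,\nu)$. Take $Y\sim\bar\rho_s$ and a copy $\tilde U$ of $U$ independent of $Y$. By the gluing lemma, these two groups of variables can be realized together so that $(X+U,Y+\tilde U)$ is an optimal coupling of $\rho S$ and $\bar\rho_sS$.

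Let $P_h$ and $\tilde P_h$ be the convolution semigroups with the random frozen triplets $\mathfrak t(X,\nu)$ and $\mathfrak t(Y,\bar\rho_s)$. They commute with $S$. By dominated convergence, using (4.5) and $\bar\rho_s\in\mathcal P_2$, the left side of (A) equals
$$\lim_{h\searrow0}\frac1h\,\mathbb E\big[P_h\phi(X+U)+\tilde P_h\psi(Y+\tilde U)-c(X+U,Y+\tilde U)\big].\tag{4.7}$$
Here we used that $\phi(X+U)+\psi(Y+\tilde U)=c(X+U,Y+\tilde U)$ almost surely.

For any coupling of the two frozen processes, the sum of the first two terms in brackets is at most their expected cost at time $h$. Apply Jensen's inequality to the concave function $\min\{1,\cdot\}$, and then Lemma 4.5 with $z=X+U-Y-\tilde U$. This bounds (4.7) by
$$C\,\mathcal C(\rho S,\bar\rho_sS)+CR^{-p}\,\mathbb E\big[\mathcal W_p^p(\nu,\bar\rho_s)+\delta|\Delta b|\big].$$
Since $\nu$ is supported in $\Pi_0$, (4.2) gives
$$\mathcal W_p^p(\nu,\bar\rho_s)\le(4R)^p\,\mathcal C(\nu,\bar\rho_s)+2^p\tau(R).$$
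Linear growth gives $\mathbb E|\Delta b|\le C(R+\tau(R))$. This proves (A) with the constants (4.4).

*Step 4: conclusion.* A union bound gives $\mathbb P(\Omega_0^c)\le NR^{-p}\tau(R)$. By Theorem 3.1(ii),
$$\boldsymbol{\mathcal C}(\boldsymbol\rho^{k,N}_t,\bar\rho_t^{\otimes k})\le C\sqrt{\frac{k(d+n)\log(NR)}N}+CNR^{-p}\tau(R).$$
Applying (4.2) in each coordinate completes the proof. ∎

## 5. Optimality of the estimates

We show that the exponent of $N$ in Theorem 4.1 and the dependence on the dimension in Theorem 3.5 are sharp. We also show that transport stability alone cannot give a dimension-free rate.

### 5.1. The exponent $1/(2p)$

**Theorem 5.1.** *Let $p\in[1,2]$, and let $\ell(N)\to\infty$ arbitrarily slowly. There are a pairwise generator on $\mathbb R^2$ and a compactly supported initial law, both independent of $N$, with the following properties. Hypotheses ($\Lambda_p$) and (S) hold, the triplets and jump sizes are bounded, and*
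$$\limsup_{N\to\infty}\ \ell(N)\,N^{1/(2p)}\,\mathcal W_1(\boldsymbol\rho^{1,N}_1,\bar\rho_1)=\infty.$$

Such a model has bounded exponential moments. Since $\mathcal W_1\le\mathcal W_p$, Corollary 4.2 is therefore optimal up to a power of $\log N$. In particular, the $O(N^{-1})$ bound on $\mathcal W_2^2$ that [14] proves for averaged amplitudes fails for averaged jump kernels.

The mechanism is that a compensated Poisson variable lives on a lattice whose position depends on its rate. A relative fluctuation $N^{-1/2}$ in a rate of order $\sqrt N$ moves that lattice by about one spacing.

*Proof.* Put $r_0=1$. Given $r_{j-1}$, set $w_j=2^{-j}r_{j-1}^2$. Choose a negative power of two $r_j<r_{j-1}$ so small that $n_j:=w_jr_j^{-p}$ satisfies
$$n_j\ge j,\qquad\ell(N)\ge j\,w_j^{-1/p}\quad\text{for all }N\ge n_j^2.\tag{5.1}$$
The measure $\vartheta=\sum_{j\ge1}n_j\delta_{r_j}$ satisfies $\int z^2\,d\vartheta\le\int z^p\,d\vartheta=\sum_jw_j\le1$.

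For $y=(y_1,y_2)$, let $m(y)=\min\{1,\max\{0,y_2\}\}$. Let $\Theta_y$ be the image of $\vartheta$ under $z\mapsto(m(y)z,0)$, with any mass at the origin removed. Take $\mathfrak s(x,y)=(0,0,\Theta_y)$ and $n=0$.

Coupling the partners optimally and using the same $z$ proves ($\Lambda_p$). Hypothesis (S) follows from
$$|\mathfrak s(x,y)[g]-\mathfrak s(\tilde x,\tilde y)[g]|\le\|D^2g\|_\infty|y-\tilde y|.$$

Start from $\bar\rho_0=\frac12(\delta_{(0,0)}+\delta_{(0,1)})$. The second coordinates never change. Let $\theta_N$ be the fraction of them equal to $1$, so that $N\theta_N$ is binomial with parameters $N$ and $1/2$. At time $1$, the first coordinates of $\boldsymbol\rho^{1,N}_1$ and $\bar\rho_1$ have characteristic functions $\mathbb E\,e^{\theta_N\Psi(\xi)}$ and $e^{\Psi(\xi)/2}$, where
$$\Psi(\xi)=\sum_jn_j\big(e^{i\xi r_j}-1-i\xi r_j\big).$$

Take $\xi=2\pi/r_l$. For $j\le l$ we have $e^{i\xi r_j}=1$. The terms with $j>l$ have total modulus at most
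$$\frac{\xi^2}2\sum_{j>l}n_jr_j^2\le\frac{\xi^2}2\sum_{j>l}w_j\le2\pi^2\,2^{-l}.$$
Hence, as $l\to\infty$,
$$\Psi(\xi)=-iA_l+o(1),\qquad A_l:=\xi\sum_{j\le l}n_jr_j\ge n_l.$$
Choose $N=N_l=\lceil A_l^2\rceil$. Then
$$\big|e^{\Psi(\xi)/2}\big|\to1,\qquad\big|\mathbb E\,e^{\theta_N\Psi(\xi)}\big|=\Big|\cos\frac{A_l}{2N}\Big|^N+o(1)\to e^{-1/8}.$$

The function $x\mapsto e^{i\xi x_1}$ is $\xi$-Lipschitz. Thus, for some absolute $c_0>0$ and all large $l$,
$$\mathcal W_1(\boldsymbol\rho^{1,N}_1,\bar\rho_1)\ge c_0r_l=c_0\Big(\frac{w_l}{n_l}\Big)^{1/p}\ge\frac{c_0\,l}{\ell(N)\,N^{1/(2p)}}.$$
The last inequality uses $N\ge n_l^2$ and (5.1). ∎

### 5.2. The dimension and the structural assumption

**Example 5.2** (The factor $\sqrt D$ is necessary). Let $2\le m\le N$. A state is a pair $(x,y)$, where $x$ is a probability vector in $\mathbb R^m$ and $y$ is a standard basis vector. Use the metric
$$\mathsf d=\tfrac14\big(\|x-\tilde x\|_1+\|y-\tilde y\|_1\big).$$
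At rate $N^2$, a particle chooses a partner $(x_*,y_*)$ and replaces $x$ by $x+N^{-2}(y_*-x)$. Theorem 3.5 applies with $p=\alpha=\Gamma=1$, $\beta=0$, $\Lambda=N^2$ and $D\le Cm$.

Start with $x$ equal to the uniform vector $x_0$, and with $y$ uniformly distributed. Under $\bar\rho_1$, the mean of $|x-x_0|^2$ is at most $2/N^2$. Hence the mean of $\|x-x_0\|_1$ is at most $\sqrt{2m}/N$.

In the particle system, let $\hat y$ be the average of the $N$ second components. Given these components, the mean of $x-x_0$ at time $1$ is $(1-e^{-1})(\hat y-x_0)$. The standard lower bound for the mean absolute deviation of a binomial variable gives $\mathbb E\|\hat y-x_0\|_1\ge c_0\sqrt{m/N}$. Testing against $\|x-x_0\|_1$ and using Jensen's inequality, we obtain for large $N$
$$\mathcal W_1(\boldsymbol\rho^{1,N}_1,\bar\rho_1)\ge c_1\sqrt{m/N},$$
with an absolute constant $c_1>0$.

**Example 5.3** (Stability alone is not enough). On $\mathbb R\times\mathbb R^m$, let $\sigma$ be the uniform law on $[0,1]^m$, and let $\mu'$ denote the second marginal of $\mu$. Consider the pure drift
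$$b(x,\mu)=\big(\mathcal W_1(\mu',\sigma),0\big).$$
It satisfies ($\Lambda_p$) for every $p\in[1,2]$, and $\bar\rho_t=\delta_0\otimes\sigma$ is a stationary solution.

Every measure with $N$ atoms is at $\mathcal W_1$ distance at least $c_mN^{-1/m}$ from $\sigma$. Hence the first coordinate of every particle moves at least at that speed, and
$$\mathcal W_1(\boldsymbol\rho^{1,N}_t,\bar\rho_t)\ge c_m\,t\,N^{-1/m}.$$
For general transport-stable generators, the exponent must therefore depend on the dimension, as it does in [14], even for a single particle.
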